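\documentclass[12pt, twoside, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\title[A short proof of the injectivity theorem]{A short proof of Koll\'ar's injectivity theorem for globally $F$-regular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the injectivity, torsion-freeness and vanishing theorems of Gongyo and Takagi from a single splitting of the Frobenius trace.
\end{abstract}

\maketitle

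\section{Introduction}

In \cite[Theorem 2.2]{ko}, Koll\'ar used Hodge theory to extend the Kodaira vanishing theorem as follows.

\begin{thm}[Koll\'ar]\label{char0}
Consider a semi-ample line bundle $\cL$ on a smooth complex projective variety $X$. For $\ell,m\ge 1$ and $i\ge 0$, every non-zero $s\in H^0(X,\cL^{\ell})$ defines an injection
\[
\times s: H^i(X,\omega_X\otimes\cL^{m})\to H^i(X,\omega_X\otimes\cL^{\ell+m}).
\]
\end{thm}

In characteristic $p>0$ a further hypothesis is needed, since Kodaira vanishing itself can fail \cite{raynaud}. Mehta and Ramanathan \cite{MR} showed that a splitting of Frobenius restores Kodaira vanishing, and Smith \cite{smith} obtained stronger vanishing theorems for the smaller class of globally $F$-regular varieties. Injectivity was established for projective toric varieties by Fujino \cite{fujino}, and then for all globally $F$-regular projective varieties by Gongyo and Takagi.

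\begin{thm}[\textup{\cite[Theorem 1.3]{GT}}]\label{intro}
The conclusion of Theorem \ref{char0} holds for a semi-ample line bundle $\cL$ on a globally $F$-regular projective variety $X$ over an $F$-finite field of characteristic $p>0$. Furthermore, for $m\ge1$, the group $H^i(X,\omega_X\otimes\cL^m)$ can be non-zero only when $i=\dim X-\kappa(X,\cL)$.
\end{thm}

We give a simpler proof of this result in its full relative form \cite[Theorem 3.1]{GT}, which is Theorem \ref{main} below. The only earlier proof that we know is that of \cite{GT}, which works with the semi-ample fibration $f:X\to Y$. It uses annihilators of local cohomology to show that $f_*\cL^{-m}$ is maximal Cohen--Macaulay. It then transfers this property to the higher direct images of $\omega_X\otimes\cL^m$, by means of a vanishing theorem for nef line bundles and Grothendieck duality for $f$. The Leray spectral sequence and one more Frobenius splitting finish the argument.

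Our proof bypasses these steps. We regard cohomology as a finitely generated graded module over the section ring of $\cL$, and split Frobenius along an element that kills the torsion. A section of the Frobenius trace carries torsion classes to torsion classes, and this forces the torsion to vanish. If an ample divisor is included in the same splitting, the vanishing statement follows as well. Duality enters only through the two textbook facts recalled in Remark \ref{facts} (3) and (4).

The ingredients have a long history. Splitting Frobenius along an annihilator is a basic device in the theory of Hochster and Huneke \cite{HH}, and it is applied to local cohomology in Step~1 of the proof in \cite{GT}. Step~4 of that proof uses the split Frobenius trace. Splitting along an ample divisor in order to invoke Serre's theorems is the method of \cite[Section 4]{smith}. What we add is the observation that these devices, applied directly to torsion over the section ring, prove all parts of the theorem at once.

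\begin{notation}
Varieties are integral, separated and of finite type over a field. We write $\cL^m$ for $\cL^{\otimes m}$, $\omega_X$ for the canonical sheaf, and $F$ for the absolute Frobenius morphism. Effective divisors may be zero. The Iitaka dimension of a semi-ample line bundle on a projective variety is the transcendence degree of its section ring over the ground field, minus one.
\end{notation}

\section{Preliminaries and lemmas}

This section collects the standard material on which the proof rests. A field $k$ of characteristic $p>0$ is \textit{$F$-finite} when $[k:k^p]<\infty$.

\begin{defi}[\cite{smith}, \cite{HX}]
A normal variety $X$ over an $F$-finite field is \textit{globally $F$-regular} if each effective Weil divisor $E$ admits an $e\ge1$ for which
\[
\cO_X\to F^e_*\cO_X\hookrightarrow F^e_*\cO_X(E)
\]
has an $\cO_X$-linear left inverse. Given a projective morphism $X\to S$, we call $X$ \textit{globally $F$-regular over $S$} if $S$ is covered by affine open sets with globally $F$-regular preimages.
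\end{defi}

\begin{rem}\label{facts}
We use the following well-known facts.

(1) Global $F$-regularity passes to non-empty open subsets, as one sees by taking closures of divisors.

(2) A globally $F$-regular variety $X$ is Cohen--Macaulay, its local rings being strongly $F$-regular (see \cite{HH} and \cite[Proposition 4.1]{smith}). Hence $\omega_X$ is a maximal Cohen--Macaulay sheaf \cite[Section 3.3]{BH}.

(3) On a normal variety $X$ over an $F$-finite field, duality for the finite morphism $F^e$ gives an isomorphism
\[
\sHom(F^e_*\cG,\omega_X)\cong F^e_*\sHom(\cG,\omega_X),
\]
natural in the coherent sheaf $\cG$ (see for example \cite{BS}).

(4) (Serre) If $\cG$ is a maximal Cohen--Macaulay sheaf and $\mathcal{H}$ is an ample line bundle on a projective variety $G$ over any field, then
\[
H^i(G,\cG\otimes\mathcal{H}^{-t})=0\quad\text{for } i\ne\dim G \text{ and } t\gg0.
\]
For $i<\dim G$, see \cite[Corollary 5.72]{KM}. For $i>\dim G$ all cohomology vanishes.
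\end{rem}

The first lemma is the familiar dual form of the definition.

\begin{lem}\label{trace}
Let $E$ be an effective Cartier divisor on a globally $F$-regular variety $X$. For all $e\gg0$, the composite
\[
F^e_*(\omega_X(-E))\hookrightarrow F^e_*\omega_X\to\omega_X
\]
of the inclusion and the Frobenius trace has an $\cO_X$-linear right inverse.
\end{lem}

\begin{proof}
If $\cO_X\to F^e_*\cO_X(E)$ splits, then so does its first factor $\cO_X\to F_*\cO_X$, and hence so does the composite $\cO_X\to F_*\cO_X\to F^{e+1}_*\cO_X(E)$. A splitting therefore exists for all $e\gg0$. Now apply $\sHom(-,\omega_X)$ and Remark \ref{facts} (3).
\end{proof}

The second lemma holds in every characteristic. Its first part is classical, and we prove both parts with Grothendieck's cone construction (cf.~\cite[II, \S 8 and III, \S 3.3]{EGA}).

\begin{lem}\label{modules}
Let $X\to S=\Spec A$ be a surjective projective morphism of varieties and $\cL$ a semi-ample line bundle on $X$. Let $n$ be the dimension of the generic fiber and $\kappa$ the Iitaka dimension of $\cL$ on that fiber. For a coherent sheaf $\cF$ on $X$, put
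\[
R=\bigoplus_{m\ge0}H^0(X,\cL^m),\qquad
M^i(\cF)=\bigoplus_{m\ge0}H^i(X,\cF\otimes\cL^m).
\]
\begin{enumerate}
\item $R$ is a Noetherian domain, and each $M^i(\cF)$ is a finitely generated $R$-module.
\item If $\cF$ is maximal Cohen--Macaulay, there is an effective Cartier divisor $D$ on $X$ such that $M^i(\cF(-D))$ is a torsion $R$-module for every $i\ne n-\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the $\mathbb{A}^1$-bundle $\rho:V=\Spec_X\bigoplus_{m\ge0}\cL^m\to X$. Then $R=H^0(V,\cO_V)$ is a domain and $M^i(\cF)=H^i(V,\rho^*\cF)$.

(1) Choose $r\ge1$ and finitely many global sections generating $\cL^r$, and let $B\subset R$ be the $A$-algebra that they generate. The morphism $V\to X\times_S\Spec B$ is finite. Indeed, over a small affine open set $W\subset X$ it is given by a map $\cO_X(W)\otimes_AB\to\cO_X(W)[x]$ whose image contains $x^r$, where $x$ is a generator of $\cL|_W$. Thus $V$ is proper over the Noetherian ring $B$, so $R$ and $M^i(\cF)$ are finite $B$-modules.

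(2) Let $K$ be the fraction field of $R$, and let $G$ be the generic fiber of the proper dominant morphism $V\to\Spec R$. Counting transcendence degrees over the function field of $S$ gives
\[
\dim G=(n+1)-(\kappa+1)=n-\kappa.
\]
Write $g:G\to X$ for the projection. The sheaf $g^*\cF$ is maximal Cohen--Macaulay, because $\rho$ is an $\mathbb{A}^1$-bundle and the local rings of $G$ are local rings of $V$. Take an ample effective Cartier divisor $H$ on $X$. As $g$ is affine, $\mathcal{H}=g^*\cO_X(H)$ is ample. Localization and Remark \ref{facts} (4) now give
\[
M^i(\cF(-tH))\otimes_RK\cong H^i(G,g^*\cF\otimes\mathcal{H}^{-t})=0
\]
for $i\ne n-\kappa$ and $t\gg0$. Set $D=tH$.
\end{proof}

\section{Main Theorem}

We now prove the relative theorem. Taking $S=\Spec k$ gives Theorem \ref{intro}.

\begin{thm}[\textup{\cite[Theorem 3.1]{GT}}]\label{main}
Fix an $F$-finite field $k$ of characteristic $p>0$, a surjective projective morphism $\pi:X\to S$ of $k$-varieties with $X$ globally $F$-regular over $S$, and a $\pi$-semi-ample line bundle $\cL$. Put $n=\dim X_\eta$ and $\kappa=\kappa(X_\eta,\cL_\eta)$, where $X_\eta$ is the generic fiber. For every $m\ge1$:
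\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item The sheaf $\mathbf{R}^i\pi_*(\omega_X\otimes\cL^m)$ vanishes unless $i=n-\kappa$.
\item The $\cO_S$-module $\mathbf{R}^{n-\kappa}\pi_*(\omega_X\otimes\cL^m)$ is torsion-free.
\item For $U\subset S$ non-empty and open and $\ell\ge1$, each non-zero $s\in H^0(U,\pi_*\cL^\ell)$ defines an injection
\[
\times s:\mathbf{R}^{n-\kappa}\pi_*(\omega_X\otimes\cL^m)|_U\to
\mathbf{R}^{n-\kappa}\pi_*(\omega_X\otimes\cL^{\ell+m})|_U.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The assertions are local on $S$, and the section in (iii) stays non-zero when $U$ is shrunk, since $X$ is integral. By Remark \ref{facts} (1), we may therefore take $U=S=\Spec A$ with $X$ globally $F$-regular. We use the notation of Lemma \ref{modules}. Fix $i$ and a non-zero class $\xi\in H^i(X,\omega_X\otimes\cL^m)$. It is enough to prove that
\[
i=n-\kappa,\qquad\text{and}\qquad s\xi\ne0\ \text{ for all }\ell\ge0\text{ and }0\ne s\in R_\ell.
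\]
Here the case $\ell=0$ gives (ii), because $A\subset R_0$.

Let $D$ be the divisor that Lemma \ref{modules} (2) provides for $\omega_X$, and put $N=M^i(\omega_X(-D))$. By Lemma \ref{modules} (1), the torsion submodule of $N$ is finitely generated, so a non-zero element of $R$ kills it. Let $c\in R_d$ be a non-zero homogeneous component of that element. Then $c$ kills every homogeneous torsion element of $N$.

Apply Lemma \ref{trace} to $E=D+\operatorname{div}(c)$, taking $e$ so large that $q=p^e\ge d$. We obtain $\cO_X$-linear maps
\[
\omega_X\xrightarrow{\ \sigma\ }F^e_*\bigl(\omega_X(-D)\otimes\cL^{-d}\bigr)
\xrightarrow{F^e_*(\times c)}F^e_*\bigl(\omega_X(-D)\bigr)\longrightarrow\omega_X
\]
whose composite is the identity. Tensor with $\cL^m$ and take cohomology. Since $F^{e*}\cL^m\cong\cL^{mq}$ and $mq-d\ge0$, the projection formula yields a factorization of the identity into additive maps
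\begin{equation}\label{star}
H^i(X,\omega_X\otimes\cL^m)\xrightarrow{\sigma_m}N_{mq-d}
\xrightarrow{\times c}N_{mq}\to H^i(X,\omega_X\otimes\cL^m).
\tag{$\star$}
\end{equation}
In particular $c\,\sigma_m(\xi)\ne0$. By the choice of $c$, this shows that \emph{$\sigma_m(\xi)$ is not a torsion element of $N$}.

Both claims follow. First, $N$ is not a torsion module, so $i=n-\kappa$ by the choice of $D$. Second, let $0\ne s\in R_\ell$. The twists of $\sigma$ commute with the map $\times s:\cL^m\to\cL^{m+\ell}$, whose pull-back by $F^e$ is $\times s^q$. Hence
\[
\sigma_{m+\ell}(s\xi)=s^q\,\sigma_m(\xi)\ne0,
\]
and so $s\xi\ne0$.
\end{proof}

The version for divisors is deduced just as in \cite{GT}.

\begin{cor}[\textup{\cite[Corollary 3.2]{GT}}]
Let $\pi:X\to S$ be a projective morphism of $k$-varieties with $X$ globally $F$-regular over $S$, and let $H$ be a $\pi$-semi-ample Cartier divisor. If $D$ and $D'$ are effective Weil divisors with $D+D'\sim_{\mathbb{Q},\pi}tH$ for some $t\in\mathbb{Q}_{>0}$, then all the natural maps
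\[
\mathbf{R}^i\pi_*\cO_X(K_X+H)\to\mathbf{R}^i\pi_*\cO_X(K_X+H+D)
\]
are injective.
\end{cor}

\begin{proof}
Working locally on $\pi(X)$, we may assume that $\pi$ is surjective and that $b(D+D')$ is the divisor of a section $s$ of $\cO_X(aH)$, for some integers $a,b\ge1$. Multiplication by $s$ is injective on $\mathbf{R}^i\pi_*\cO_X(K_X+H)$ by Theorem \ref{main}, and it factors through the given map.
\end{proof}

\begin{rem}
(1) The hypothesis $m\ge1$ is used only to ensure that the degree $mq-d$ in \eqref{star} is non-negative. It cannot be dropped, as $X=\mathbb{P}^1$ with $\cL=\cO(1)$ shows.

(2) The proof in \cite{GT} shows along the way that $\mathbf{R}^{n-\kappa}f_*(\omega_X\otimes\cL^m)$ is maximal Cohen--Macaulay, where $f$ is the semi-ample fibration. This is not part of their main theorem, and the argument above neither needs nor proves it.
\end{rem}

\end{document}
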